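\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{la}{Lemma}[section]
\newtheorem{prop}[la]{Proposition}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\newtheorem*{corF}{Corollary F}
\theoremstyle{definition}
\newtheorem{rem}[la]{Remark}
\newtheorem{example}[la]{Example}
\newtheorem{numba}[la]{\!\!}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sub}{\subseteq}
\newcommand{\wb}{\overline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Supp}{supp}
\begin{document}
\begin{center}
{\Large\bf Product estimates for convolution\\[2mm]
of test functions along group actions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
An action of a Lie group (or locally compact group) $G$ on a space~$X$
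and a continuous bilinear map $E_1\times E_2\to F$ give rise to a
convolution map $C^r_c(G,E_1)\times C^s_c(X,E_2)\to C^t_c(X,F)$.
We determine when it is continuous and when it admits product estimates
for families of seminorms of any prescribed cardinalities. The criterion
covers all proper actions, all actions of compactly generated groups, and
all actions of $\sigma$-compact groups on $\sigma$-compact spaces.
Gl\"ockner's theorems on convolution and on the multiplication of test
functions with vectors are recovered for $X=G$ and $G=\{1\}$.
In general, the non-open orbits and the bounding number~$\bb$ cause
further obstructions. For $\sigma$-compact $G$ and $X$, for instance,
$C^\infty_c(X)$ is a topological $C^\infty_c(G)$-module if and only if
$GL$ is relatively compact for each compact subset $L$ of the union of
the non-open orbits.
\end{abstract}
{\footnotesize {\em Classification}: 46A03, 46F05 (primary);
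03E17, 22D15, 22E30, 44A35, 46A13.}

\section{Introduction}
We study the continuity of convolution maps attached to group actions,
together with a scale of stronger properties indexed by pairs of cardinals.
The outcome is one criterion which has the main results of \cite{Gl1}
as special cases.

\medskip\noindent
{\bf Product estimates.}
Write $P(E)$ for the set of continuous seminorms on a locally convex
space~$E$, and let $\kappa,\mu$ be cardinals. We say that a bilinear map
$b\colon E_1\times E_2\to F$ \emph{admits $(\kappa,\mu)$-estimates} if,
for each family $(p_{\sigma,\tau})_{\sigma\in A,\tau\in B}$ in $P(F)$
with $|A|\leq\kappa$ and $|B|\leq\mu$, one can find
$p_\sigma\in P(E_1)$ and $q_\tau\in P(E_2)$ with
\[
p_{\sigma,\tau}(b(v,w))\leq p_\sigma(v)\,q_\tau(w)
\qquad(\sigma\in A,\ \tau\in B,\ v\in E_1,\ w\in E_2).
\]
The requirement is void if $\mu=0$, and it means continuity if
$\kappa=\mu=1$. For $\kappa=\mu=\aleph_0$ we get the
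\emph{product estimates} of Birth and Gl\"ockner \cite{BaG}.
For infinite $\theta$, scalar multiplication $E\times\R\to E$ admits
$(1,\theta)$-estimates exactly if $E$ has the
\emph{$\theta$-neighbourhood property}, i.e., if any $\theta$ continuous
seminorms are dominated by multiples of a single one.

\medskip\noindent
{\bf Convolution along an action.}
The following data are fixed throughout.

\begin{numba}\label{setting}
We are given $r,s,t\in\N_0\cup\{\infty\}$, a non-zero continuous bilinear
map $b\colon E_1\times E_2\to F$ of locally convex spaces, and a left action
of a group $G$ on a non-empty paracompact space~$X$.
\begin{itemize}
\item If $r=s=t=0$, then $G$ is a locally compact group, $X$ is locally
compact and the action is continuous. We put $Z:=\emptyset$.
\item Otherwise (the \emph{smooth case}), $G$ is a Lie group acting smoothly
on a manifold~$X$. We let $Z$ be the set of all $x\in X$ whose orbit map
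$g\mapsto gx$ is not a submersion.
\end{itemize}
We require $t\leq r+s$, and $t\leq s$ if $Z\neq\emptyset$.
As in \cite{Gl1}, $F$ is to be complete if $G$ is non-metrizable, and
sequentially complete if $G$ is metrizable but not discrete.
With a left Haar measure $\lambda_G$, the weak integrals
\begin{equation}\label{defco}
(\gamma*_b\eta)(x):=\int_G b(\gamma(g),\eta(g^{-1}x))\,d\lambda_G(g)
\end{equation}
then exist and define a bilinear map (see Lemma~\ref{upper})
\[
\beta_b\colon C^r_c(G,E_1)\times C^s_c(X,E_2)\to C^t_c(X,F),\qquad
(\gamma,\eta)\mapsto\gamma*_b\eta .
\]
\end{numba}
For non-discrete $X$, no larger $t$ is possible (Remark~\ref{range}).

\medskip\noindent
{\bf Earlier results.}
Let $\theta(S)$ be the least number of compact sets covering a space~$S$.
Thus $\theta(\emptyset)=0$, $\theta(S)=1$ for compact $S\neq\emptyset$,
and $\theta(S)$ is infinite otherwise. The results closest to ours are
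the following three, which we label as in \cite{Gl1}.
In the first and third, $G$ acts on $X=G$ by left translation.
\begin{itemize}
\item[(A)] (Birth and Gl\"ockner \cite{BaG}.) For non-compact,
non-discrete $G$, continuity of $\beta_b$ is equivalent to the conjunction
of three conditions: $G$ is $\sigma$-compact; $b$ admits product estimates;
and $t=\infty$ only if $r=s=\infty$.
\item[(B)] (Gl\"ockner \cite{Gl1}.) For non-compact $X$, the hypocontinuous
map $E\times C^r_c(X)\to C^r_c(X,E)$, $(v,h)\mapsto hv$ is continuous
precisely when $E$ has the $\theta(X)$-neighbourhood property.
\item[(C)] (Gl\"ockner \cite{Gl1}.) The conditions in (A) characterize
product estimates for $\beta_b$, for every~$G$, if the last of them is
dropped for discrete groups. For non-compact $G$, product estimates
for $\beta_b$ are equivalent to its continuity.
\end{itemize}
Continuity of convolution on $C^\infty_c(\R^n)$ goes back to
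\cite{Hir}; see also \cite{Gl2} and~\cite{Lar}.
For a sequentially complete topological $G$-module $E$, it was shown in
\cite{Gl3} that $C^\infty_c(G)\times E\to E$ can be discontinuous, but is
continuous if $E$ embeds into a projective limit of Banach $G$-modules.
We know of no earlier characterization for general actions, even for
scalar-valued functions.

\medskip\noindent
{\bf Structure of the article and main results.}
Our criterion involves $Z$ and two further closed, $G$-invariant sets:
\begin{align*}
Y&:=\{x\in X\colon \mbox{$GU$ is not relatively compact for any
neighbourhood $U$ of $x$}\},\\
W&:=Z\ \mbox{ if $r=\infty$},\qquad W:=X\ \mbox{ if $r<\infty$}.
\end{align*}
It also involves the bounding number $\bb$, an uncountable cardinal
recalled in Section~\ref{secprel}.
Sections~\ref{secbil} and \ref{sectest} supply tools concerning bilinear
maps and test functions. In Sections~\ref{secnec} and \ref{secsuf} we prove:

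\begin{thmD}
In the situation of\/ {\rm\ref{setting}}, let $\kappa,\mu\geq1$ be cardinals.
Assume one of the following:
\begin{itemize}
\item[\rm(H1)] The action is proper.
\item[\rm(H2)] $G$ is compactly generated.
\item[\rm(H3)] $G$ is $\sigma$-compact, and moreover $\kappa$ is infinite,
or $t=0$, or $\theta(X)<\bb$.
\end{itemize}
Then $\beta_b$ admits $(\kappa,\mu)$-estimates if and only if\/
{\rm(a)--(d)} hold:
\begin{itemize}
\item[\rm(a)] $G$ is $\sigma$-compact.
\item[\rm(b)] $b$ admits $(\kappa,\mu\,\theta(X))$-estimates and
$(\aleph_0\kappa,\mu\,\theta(Y))$-estimates.
\item[\rm(c)] If $t=\infty$, $X$ is not discrete and $\mu\,\theta(X)$
is infinite, then $s=\infty$.
\item[\rm(d)] If $t=\infty$, $X$ is not discrete and $W\neq\emptyset$,
then $\kappa$ is finite and $GL$ is relatively compact for each
compact set $L\sub W$.
\end{itemize}
\end{thmD}

Note that (H3) holds if $G$ and $X$ are $\sigma$-compact. For product
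estimates in the original sense, it holds for every action of a
$\sigma$-compact group. The theorem does not extend to all actions, and the
bound $\bb$ in (H3) is optimal (Example~\ref{sharp}).

For $G=\{1\}$, $r=s=t$, $\kappa=\mu=1$ and scalar multiplication
$b\colon E\times\R\to E$, only the first half of (b) is a restriction,
and we recover the criterion in~(B). For $X=G$ we obtain the next result.
Its cases $\kappa=\mu=1$ and $\kappa=\mu=\aleph_0$ give (A) and~(C).

\begin{corE}
Let $G$ act on itself by left translation, and $\kappa,\mu\geq1$.
Then $\beta_b$ admits $(\kappa,\mu)$-estimates if and only if
\begin{itemize}
\item[\rm(i)] $b$ admits $(\kappa\,\theta(G),\mu\,\theta(G))$-estimates; and
\item[\rm(ii)] if $t=\infty$ and $G$ is not discrete, then $r=\infty$ whenever
$\kappa\,\theta(G)$ is infinite, and $s=\infty$ whenever
$\mu\,\theta(G)$ is infinite.
\end{itemize}
\end{corE}

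The geometry of the orbits, which plays no role in (A)--(C),
is decisive in the scalar case.

\begin{corF}
Let a $\sigma$-compact Lie group $G$ act smoothly on a $\sigma$-compact
manifold~$X$. The module multiplication
$C^\infty_c(G)\times C^\infty_c(X)\to C^\infty_c(X)$ is continuous if and
only if $GL$ is relatively compact for each compact subset $L$ of the union
of the non-open orbits. It admits product estimates if and only if all
orbits are open.
\end{corF}

The corollaries are derived in Section~\ref{seccor}.
Section~\ref{secex} contains examples, among them an action of $\R$ for
which the continuity of the module multiplication is independent of ZFC.

\section{Preliminaries}\label{secprel}
\emph{Conventions.}
Locally convex spaces are real and Hausdorff, locally compact spaces are
Hausdorff, and manifolds are smooth and of constant finite dimension.
We use $\N=\{1,2,\ldots\}$ and $\max\emptyset=\sup\emptyset=0$.
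A family $(z_i)$ of points of $X$ is \emph{locally finite} if each compact
set contains $z_i$ for only finitely many indices~$i$; repetitions are allowed.
By the definition of $Y$, the set $GL$ is relatively compact for each compact
$L\sub X\setminus Y$. If a non-compact group acts properly, then $Y=X$.

\medskip\noindent
\emph{The bounding number.}
A set $\Lambda\sub\N^\N$ is \emph{bounded} if there is $a\in\N^\N$ such that
each $c\in\Lambda$ satisfies $c(i)\leq a(i)$ for all large~$i$.
The least cardinality of an unbounded set is~$\bb$. One has
$\aleph_1\leq\bb\leq2^{\aleph_0}$, and Martin's axiom implies
$\bb=2^{\aleph_0}$ (see \cite{Bla}).

\medskip\noindent
\emph{Covers and partitions.}
Being paracompact and locally compact, $X$ has a locally finite cover
$(L_j)_{j\in J}$ by non-empty compact sets. Any choice of points
$x_j\in L_j$ is a locally finite family. A set which is not relatively compact
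meets infinitely many $L_j$, and so contains a locally finite sequence.
The next lemma is a variant of \cite[Lemma~7.1]{Gl1}.

\begin{la}\label{cover}
If $S\sub X$ is closed, then $J_S:=\{j\in J\colon L_j\cap S\neq\emptyset\}$
is finite for compact $S$, and $|J_S|=\theta(S)$ otherwise.
\end{la}
\begin{proof}
The compact sets $L_j\cap S$ cover $S$, so $\theta(S)\leq|J_S|$.
Each compact set meets only finitely many $L_j$. This gives the first
assertion, and also $|J_S|\leq\aleph_0\,\theta(S)$.
\end{proof}

\begin{la}\label{partition}
If $G$ is $\sigma$-compact, then $X$ can be partitioned into open,
$\sigma$-compact, $G$-invariant sets.
\end{la}
\begin{proof}
Partition $X$ into open $\sigma$-compact pieces
\cite[Theorem~5.1.27]{Eng}. Join two pieces $S,S'$ by an edge if
$GS\cap S'\neq\emptyset$, which is a symmetric relation.
As $GS$ is $\sigma$-compact, $S$ has only countably many neighbours.
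Hence the components of this graph are countable. For each component,
take the union of its pieces.
\end{proof}

\section{Bilinear maps with $(\kappa,\mu)$-estimates}\label{secbil}
The existence of $(\kappa,\mu)$-estimates is preserved under finite sums of
bilinear maps, and under composition with continuous linear maps on either
side. Since finitely many seminorms can be replaced by their sum, it makes no
difference if a finite non-zero cardinal is replaced by~$1$.

Call $(\kappa,\mu)$ \emph{admissible} if one of the cardinals is finite, or
if one equals $\aleph_0$ and the other is less than~$\bb$.
The following lemma is set-theoretic folklore.
For countable sets, see \cite{Bis} and \cite[Lemma~8.5]{Gl1}; the same
thresholds occur for products of sequential fans \cite{Gru} and of
CW complexes \cite{BrT}.

\begin{la}\label{scalar}
Let $A,B$ be sets. The pair $(|A|,|B|)$ is admissible if and only if,
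for all numbers $c_{\sigma,\tau}\geq0$ $(\sigma\in A$, $\tau\in B)$, there are
$a_\sigma,d_\tau\geq1$ with $c_{\sigma,\tau}\leq a_\sigma d_\tau$.
In this case, for all $n_{\sigma,\tau}\in\N_0$ there are
$k_\sigma,\ell_\tau\in\N_0$ with $n_{\sigma,\tau}\leq k_\sigma+\ell_\tau$.
\end{la}
\begin{proof}
We may assume $|A|\leq|B|$ and $c_{\sigma,\tau}\in\N$.
For finite $A$, take $a_\sigma:=1$ and
$d_\tau:=1+\sum_\sigma c_{\sigma,\tau}$.
If $A=\N$ and $|B|<\bb$, let $(a_\sigma)\in\N^\N$ eventually dominate each
of the sequences $(c_{\sigma,\tau})_{\sigma\in\N}$, and put
$d_\tau:=1+\sup_\sigma c_{\sigma,\tau}/a_\sigma$.

The stated property passes to subsets of $A$ and $B$. For the converse, it
therefore suffices to refute it for $(\aleph_0,\bb)$ and $(\aleph_1,\aleph_1)$.
If $A=\N$, then $c_{\sigma,\tau}\leq a_\sigma d_\tau$ implies
$c_{\sigma,\tau}\leq\sigma a_\sigma$ for $\sigma\geq d_\tau$. This is
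impossible if the sequences $(c_{\sigma,\tau})_\sigma$ form an unbounded set.
If $A=B=\omega_1$, choose the $c_{\sigma,\tau}\in\N$ such that
$\sigma\mapsto c_{\sigma,\tau}$ is injective on $\{\sigma\colon\sigma<\tau\}$
for each~$\tau$. Given $(a_\sigma)$, there is a countably infinite set
$A'\sub\omega_1$ on which it is bounded. For $\tau>\sup A'$, the numbers
$c_{\sigma,\tau}$ with $\sigma\in A'$ are unbounded, so no $d_\tau$ exists.

For the last assertion, use $c_{\sigma,\tau}:=2^{n_{\sigma,\tau}}$
and take logarithms.
\end{proof}

We shall combine one-sided estimates by separating the cases $j\leq i$ and
$i\leq j$, a device taken from \cite[Proposition~4.1]{Gl1}.

\begin{la}\label{triangle}
If $b$ admits $(\aleph_0\kappa,\mu)$-estimates and
$(\kappa,\aleph_0\mu)$-estimates, then it admits
$(\aleph_0\kappa,\aleph_0\mu)$-estimates.
\end{la}
\begin{proof}
Let $|A|=\kappa$, $|B|=\mu$ and $p_{(\sigma,i),(\tau,j)}\in P(F)$ for
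$\sigma\in A$, $\tau\in B$ and $i,j\in\N$.
Using the first hypothesis for fixed~$j$ and the second for fixed~$i$,
we bound $p_{(\sigma,i),(\tau,j)}(b(v,w))$ both by
$p^j_{\sigma,i}(v)q^j_\tau(w)$ and by
$\tilde p^{\,i}_\sigma(v)\tilde q^{\,i}_{\tau,j}(w)$, with continuous seminorms.
Put
\[
p_{\sigma,i}:=\tilde p^{\,i}_\sigma+\sum_{j\leq i}p^j_{\sigma,i},\qquad
q_{\tau,j}:=q^j_\tau+\sum_{i\leq j}\tilde q^{\,i}_{\tau,j}.
\]
Then $p_{\sigma,i}(v)q_{\tau,j}(w)$ dominates the first bound if $j\leq i$,
and the second if $i\leq j$.
\end{proof}

The next result makes condition (b) of Theorem~D explicit in common situations.

\begin{prop}\label{explicit}
Let $b\colon E_1\times E_2\to F$ be continuous, bilinear and non-zero.
\begin{itemize}
\item[\rm(i)] If $b$ admits $(\kappa,\mu)$-estimates, then $(\kappa,\mu)$ is
admissible. The converse holds if $F$ is normed, or if $E_1$ and $E_2$ are.
\item[\rm(ii)] Let $F$ be metrizable and $\kappa,\mu$ be infinite. Then $b$
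admits $(1,\mu)$-estimates if and only if $b\colon(E_1,p)\times E_2\to F$
is continuous for some $p\in P(E_1)$. It admits $(\kappa,\mu)$-estimates if
and only if this condition and its analogue for $E_2$ hold and
$(\kappa,\mu)$ is admissible.
\end{itemize}
\end{prop}
\begin{proof}
(i) Choose $v,w$ and $q\in P(F)$ with $q(b(v,w))=1$.
Estimates for the seminorms $c_{\sigma,\tau}q$ give
$c_{\sigma,\tau}\leq p_\sigma(v)q_\tau(w)$, so Lemma~\ref{scalar} applies.
In the normed cases, there are $p\in P(E_1)$ and $p'\in P(E_2)$ such that
each $q\in P(F)$ satisfies $q(b(v,w))\leq c\,p(v)p'(w)$ for some constant~$c$.
Thus Lemma~\ref{scalar} yields the converse.

(ii) Choose $q_0\leq q_1\leq\cdots$ in $P(F)$ such that every element of
$P(F)$ is dominated by some~$q_n$. The first condition is clearly sufficient
for $(1,\mu)$-estimates, and the family $(q_n)$ shows that it is necessary.
With (i), this also gives necessity in the second assertion.
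For sufficiency, Lemma~\ref{triangle} provides continuous seminorms with
$q_{k+\ell}(b(v,w))\leq p_k(v)p'_\ell(w)$ for all $k,\ell\in\N_0$.
Given $p_{\sigma,\tau}\leq q_{n_{\sigma,\tau}}$, take $k_\sigma,\ell_\tau$
as in Lemma~\ref{scalar} and use $p_{k_\sigma}$ and $p'_{\ell_\tau}$.
\end{proof}

\section{Test functions and their convolution}\label{sectest}
For compact $L\sub X$, let $C^t_L(X,E)$ be the space of $E$-valued
$C^t$-maps supported in~$L$, with the compact-open $C^t$-topology.
The space $C^t_c(X,E)$ is the locally convex direct limit of these steps.
So a seminorm on it is continuous if its restriction to each step is.

\medskip\noindent
\emph{Seminorms.}
In the smooth case, fix a finite set $\cV$ of smooth vector fields which
spans each tangent space of~$X$. (Embed each component into
$\R^{2\dim X+1}$ and project the constant coordinate fields.)
Write $\cV^n$ for the set of all products of at most $n$ elements of $\cV$,
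viewed as differential operators and including the identity. Put
\[
\|\zeta\|_{n,p,L}:=\sup\{p((V\zeta)(x))\colon V\in\cV^n,\ x\in L\},\qquad
\|\zeta\|_{n,p}:=\|\zeta\|_{n,p,X}.
\]
The $\|.\|_{n,p}$ with finite $n\leq t$ and $p\in P(E)$ define the topology of
$C^t_L(X,E)$, and every continuous seminorm on this space is dominated
by one of them.

For $\xi$ in a fixed basis of the Lie algebra of $G$, define vector fields
on $G$ and $X$ by
\[
(R_\xi\gamma)(g):=\tfrac{d}{d\ve}\big|_{\ve=0}\gamma(\exp(\ve\xi)g),\qquad
(T_\xi\zeta)(x):=\tfrac{d}{d\ve}\big|_{\ve=0}\zeta(\exp(\ve\xi)x).
\]
They form finite sets $\cR$ and $\cT$, and $\cT$ spans the tangent space at
$x$ exactly if $x\notin Z$. For functions on $G$, we define
$\|\gamma\|_{k,p}$ using $\cR$ in place of~$\cV$.
Imitating the mixed seminorms of \cite{BaG}, we also set
\[
\|\zeta\|^*_{k,\ell,p}:=\max\{\|T\zeta\|_{\ell,p}\colon T\in\cT^k\}
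\qquad\mbox{for $\zeta\in C^{k+\ell}_c(X,E)$.}
\]
If $r=s=t=0$, only order zero occurs, and these symbols denote suprema of
$p\circ\zeta$ or $p\circ\gamma$. For scalar-valued functions, we drop $p$
from the notation and write $*$ for convolution.

\begin{la}\label{seminorms}
Let $(\psi_j)_{j\in J}$ be a partition of unity on $X$ $($smooth in the
smooth case$)$ whose supports $L_j$ are compact and locally finite.
Each $P\in P(C^t_c(X,F))$ satisfies
$P\leq\sum_{j\in J}\|.\|_{n_j,p_j,L_j}$ for suitable finite $n_j\leq t$
and $p_j\in P(F)$.
\end{la}
\begin{proof}
On $C^t_{L_j}(X,F)$, we have $P\leq\|.\|_{n_j,q_j}$ for some $n_j$ and $q_j$.
By the Leibniz rule,
$\|\psi_j\zeta\|_{n_j,q_j}\leq\|\zeta\|_{n_j,p_j,L_j}$ for a multiple $p_j$
of~$q_j$. Now use $P(\zeta)\leq\sum_jP(\psi_j\zeta)$.
\end{proof}

\begin{la}\label{mixed}
We have $\|\zeta\|_{\ell,p}\leq\|\zeta\|^*_{k,\ell,p}$.
For compact $L\sub X\setminus Z$, there is $C>0$ such that
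$\|\zeta\|_{k+\ell,p,L}\leq C\|\zeta\|^*_{k,\ell,p}$ for all
$\zeta\in C^{k+\ell}_c(X,E)$.
\end{la}
\begin{proof}
The first claim holds as $\cT^k$ contains the identity.
On $X\setminus Z$, each field in $\cV$ is a linear combination of fields
in $\cT$ with smooth coefficients. In a product of $m\leq k+\ell$ fields from
$\cV$, substitute these combinations for the rightmost $\min\{k,m\}$ factors.
By the Leibniz rule, the product becomes a linear combination of operators
$VT$ with $V\in\cV^\ell$ and $T\in\cT^k$. The coefficients are smooth on
$X\setminus Z$, hence bounded on~$L$.
\end{proof}

\noindent
\emph{Estimates for convolutions.}
Write $(g.\eta)(x):=\eta(g^{-1}x)$. For compact sets $K\sub G$, $L\sub X$, let
$D(K,L,\ell)$ be the least $D\geq1$ such that
\[
\|g.\eta\|_{\ell,p}\leq D\,\|\eta\|_{\ell,p}\qquad
\mbox{for all $g\in K$, $\eta\in C^\ell_L(X,E_2)$, $p\in P(E_2)$.}
\]
It is finite by the chain rule and compactness of $K\times L$,
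and $D(K,L,0)=1$.

We shall differentiate weak integrals over compact subsets of $G$ with respect
to parameters. This is legitimate whenever the derivatives of the integrand
are jointly continuous and their weak integrals exist
(see \cite[Section~1]{Gl3}); the latter is ensured by our assumptions on~$F$.
For $X=G$, the next lemma corresponds to
\cite[Proposition~2.2 and Lemma~2.6]{BaG}.

\begin{la}\label{upper}
If $\gamma\in C^r_K(G,E_1)$ and $\eta\in C^s_L(X,E_2)$, then
$\gamma*_b\eta\in C^t_{KL}(X,F)$. If $q,p_1,p_2$ are continuous seminorms with
$q(b(v,w))\leq p_1(v)p_2(w)$, and $k,\ell\in\N_0$ satisfy $k\leq r$,
$\ell\leq s$ and $k+\ell\leq t$, then
\[
\|\gamma*_b\eta\|^*_{k,\ell,q}\leq
\lambda_G(K)\,D(K,L,\ell)\,\|\gamma\|_{k,p_1}\|\eta\|_{\ell,p_2}.
\]
\end{la}
\begin{proof}
By (\ref{defco}), $\gamma*_b\eta$ is a $C^s$-map supported in $KL$, and
\[
V(\gamma*_b\eta)(x)=\int_Kb\big(\gamma(g),V(g.\eta)(x)\big)\,d\lambda_G(g)
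\qquad\mbox{for $V\in\cV^\ell$.}
\]
This gives the estimate for $k=0$. By left invariance,
\[
(\gamma*_b\eta)(hx)=\int_Gb(\gamma(hg),\eta(g^{-1}x))\,d\lambda_G(g)
\qquad\mbox{for $h\in G$.}
\]
Locally in $h$, the integral extends over a fixed compact set. Hence it is a
$C^r$-function of $h$, and $T_\xi(\gamma*_b\eta)=(R_\xi\gamma)*_b\eta$
if $r\geq1$.

If $t>s$, then $Z=\emptyset$. The orbit maps then have smooth local sections,
so $\gamma*_b\eta$ is~$C^r$. Its iterated $\cT$-derivatives of order at most
$r$ are convolutions with $\eta$, hence~$C^s$. As $\cT$ spans all tangent
spaces, the same holds for its partial derivatives of order at most $r$ in
charts. Thus $\gamma*_b\eta$ is $C^{r+s}$, and so it is $C^t$ in all cases.
The general estimate follows by applying the case $k=0$ to $R\gamma$
for $R\in\cR^k$.
\end{proof}

\begin{rem}
The hypocontinuity in (B) persists for every $\beta_b$.
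By Lemmas~\ref{mixed} and \ref{upper}, $\beta_b$ is continuous on each product
of steps. A bounded set $\mathcal B\sub C^s_c(X,E_2)$ lies in a step
\cite[Lemma~1.16\,(c)]{BaG}. So for each continuous seminorm $P$, the seminorm
$\gamma\mapsto\sup_{\eta\in\mathcal B}P(\gamma*_b\eta)$ is continuous on all
steps, and hence continuous. The other variable is treated in the same way.
\end{rem}

\section{Proof of Theorem D: necessity}\label{secnec}
We first transfer estimates from $\beta_b$ to $b$, enlarging the index sets
on the way.

\begin{la}\label{test}
Let $K_i\sub G$ $(i\in I)$ and $U_j\sub X$ $(j\in J)$ be compact sets, and
let $(z_{i,j})_{(i,j)\in I\times J}$ be a locally finite family with
$z_{i,j}\in K_iU_j$. If $\beta_b$ admits $(\kappa,\mu)$-estimates,
then $b$ admits $(\kappa|I|,\mu|J|)$-estimates.
\end{la}
\begin{proof}
Fix a compact identity neighbourhood $\Omega\sub G$. Choose non-negative
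$f_i\in C^r_c(G)$ and $h_j\in C^s_c(X)$ with $f_i=1/\lambda_G(\Omega)$ on
$K_i\Omega$ and $h_j=1$ on $\Omega^{-1}U_j$. Writing $z_{i,j}=g_0x$ with
$g_0\in K_i$ and $x\in U_j$, we get
\[
(f_i*h_j)(z_{i,j})=\int_Gf_i(g_0g)\,h_j(g^{-1}x)\,d\lambda_G(g)\geq1 .
\]
Let $|A|=\kappa$, $|B|=\mu$, and let seminorms
$p_{(\sigma,i),(\tau,j)}\in P(F)$ be given for $(\sigma,i)\in A\times I$ and
$(\tau,j)\in B\times J$. By local finiteness,
\[
P_{\sigma,\tau}(\zeta):=\sum_{i,j}p_{(\sigma,i),(\tau,j)}(\zeta(z_{i,j}))
\]
is a continuous seminorm on $C^t_c(X,F)$. Let $P_\sigma,Q_\tau$ be seminorms
provided by the estimates for~$\beta_b$.
Since $(f_iv)*_b(h_jw)=(f_i*h_j)\,b(v,w)$, we have
\[
p_{(\sigma,i),(\tau,j)}(b(v,w))\leq P_{\sigma,\tau}((f_iv)*_b(h_jw))
\leq P_\sigma(f_iv)\,Q_\tau(h_jw).
\]
The last two factors are continuous seminorms in $v$ and $w$ which depend
only on $(\sigma,i)$ and $(\tau,j)$, respectively.
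\end{proof}

The second lemma limits the smoothing effect of convolution. We use the
classical method of detecting the order of an operator with oscillating
functions. For $X=G$, a related obstruction is \cite[Lemma~5.1]{BaG}.

\begin{la}\label{lower}
In the smooth case, assume that $X$ is not discrete. Let $K$ and $U$ be compact
neighbourhoods of $g_0\in G$ and $x\in X$, and $z:=g_0x$. Suppose that
$n\in\N$, $k,\ell\in\N_0$ and $C>0$ satisfy
\begin{equation}\label{assumed}
\|f*h\|_{n,\{z\}}\leq C\|f\|_k\|h\|_\ell\qquad
\mbox{for all $f\in C^\infty_K(G)$, $h\in C^\infty_U(X)$.}
\end{equation}
Then $n\leq k+\ell$. If $x\in Z$, then $n\leq\ell$.
\end{la}
\begin{proof}
The map $o\colon G\to X$, $g\mapsto g^{-1}z$ has constant rank, and
$o(g_0)=x$. Choose $u\in C^\infty(X)$ with $du(x)\neq0$.
If $x\in Z$, the rank is less than $\dim X$, so $o$ takes a neighbourhood of
$g_0$ into a coordinate hyperplane of a chart around~$x$. In this case, we
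choose $u$ such that moreover $u\circ o=0$ near~$g_0$.

There is a smooth curve $c\colon\R\to X$ with $c(0)=z$ such that
\[
a(g):=\tfrac{d}{d\ve}\big|_{\ve=0}\,u(g^{-1}c(\ve))
\]
satisfies $a(g_0)=1$. Let $h\in C^\infty_U(X)$ equal $1$ on an open
neighbourhood $U'$ of~$x$. Let $f\in C^\infty_K(G)$ be non-negative and
non-zero, with support so close to $g_0$ that all $g\in\Supp(f)$ satisfy
$a(g)>0$ and $o(g)\in U'$, and also $u(o(g))=0$ if $x\in Z$.
For $\alpha\geq1$, consider the complex-valued functions
\[
f_\alpha:=f\,e^{-\mathrm i\alpha\,u\circ o},\qquad
h_\alpha:=h\,e^{\mathrm i\alpha u}.
\]
For $\ve$ near $0$, we have $g^{-1}c(\ve)\in U'$ for all $g\in\Supp(f)$,
and thus
\[
(f_\alpha*h_\alpha)(c(\ve))=\int_Gf(g)
\exp\big(\mathrm i\alpha\,[u(g^{-1}c(\ve))-u(g^{-1}z)]\big)\,d\lambda_G(g).
\]
The $n$-th derivative of this expression at $\ve=0$ is a polynomial
$\Pi(\alpha)$ of degree exactly~$n$, its leading coefficient being
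$\mathrm i^n\int_Gfa^n\,d\lambda_G\neq0$.

On the other hand, $|(\zeta\circ c)^{(n)}(0)|$ is at most a fixed multiple of
$\|\zeta\|_{n,\{z\}}$. Applying (\ref{assumed}) to real and imaginary parts,
we get $|\Pi(\alpha)|\leq C'\|f_\alpha\|_k\|h_\alpha\|_\ell$ with $C'$
independent of~$\alpha$. As $\|f_\alpha\|_k=O(\alpha^k)$ and
$\|h_\alpha\|_\ell=O(\alpha^\ell)$ for $\alpha\to\infty$, it follows that
$n\leq k+\ell$. If $x\in Z$, then $f_\alpha=f$, whence $n\leq\ell$.
\end{proof}

\begin{rem}\label{range}
Suppose that $X$ is a non-discrete manifold and that (\ref{defco}) is $C^n$
for all $\gamma\in C^r_c(G,E_1)$ and $\eta\in C^s_c(X,E_2)$, where $n\in\N$.
Since $b\neq0$, scalar convolution then maps $C^r_K(G)\times C^s_U(X)$ to
$C^n_{KU}(X)$. These are Fr\'echet spaces, so the map is separately continuous
by the closed graph theorem, and hence continuous. Lemma~\ref{lower} shows that
$n\leq r+s$, and that $n\leq s$ if $Z\neq\emptyset$.
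\end{rem}

\begin{proof}[\bf Proof of necessity in Theorem D]
Assume that $\beta_b$ admits $(\kappa,\mu)$-estimates.

\emph{Condition} (a). Only a proper action needs to be considered.
Suppose that $G$ is not $\sigma$-compact. We use that $G$ is then
``spacious'' in the sense of \cite{BaG}, and include the argument.
Let $H_0$ be an open $\sigma$-compact subgroup. For $i<\omega_1$, recursively
let $H_i$ be the $\sigma$-compact subgroup generated by $H_0$ and the $g_j$
with $j<i$, and pick $g_i\in G\setminus H_i$.
The sets $\Delta_i:=H_{i+1}\setminus H_i$ are pairwise disjoint unions of
$H_0$-cosets, so a compact set meets only finitely many of them.
Note that $g_i\in\Delta_i$.

Let $I,J\sub\omega_1$ be disjoint and uncountable, and $C\sub G$ be compact.
For $(i,j)\in I\times J$, we have $g_ig_j\in\Delta_m$ with $m:=\max\{i,j\}$.
If $g_ig_j\in C$, there are thus finitely many possibilities for~$m$.
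The factor with the smaller index lies in the compact set
$Cg_m^{-1}\cup g_m^{-1}C$, which leaves finitely many pairs $(i,j)$.
By properness, $(g_ig_jx)_{(i,j)\in I\times J}$ is therefore locally finite for
fixed $x\in X$. Lemma~\ref{test}, with $K_i:=\{g_i\}$ and $U_j:=\{g_jx\}$,
gives $(\aleph_1,\aleph_1)$-estimates for $b$, contrary to
Proposition~\ref{explicit}\,(i).

\emph{Condition} (b). By Section~\ref{secprel}, there is a locally finite
family $(x_j)_{j\in J}$ in $X$ with $|J|\geq\theta(X)$.
Lemma~\ref{test}, with the single set $K_1:=\{1\}$ and $U_j:=\{x_j\}$,
shows that $b$ admits $(\kappa,\mu\,\theta(X))$-estimates.

For the second half, we may assume $Y\neq\emptyset$, so $X$ is not compact.
Let $(X_j)_{j\in J'}$ be those members of a partition as in
Lemma~\ref{partition} which meet~$Y$. They are $\sigma$-compact, and a compact
set meets only finitely many of them. Hence
\begin{equation}\label{count}
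\theta(Y)\leq\aleph_0|J'|\leq\theta(X).
\end{equation}
Let $U_j\sub X_j$ be a compact neighbourhood of a point of $Y$, and let
$\chi_j\colon X_j\to[0,\infty[$ be a proper continuous function.
Then $\chi_j$ is unbounded on $GU_j$. Write $G$ as the union of non-empty
compact sets $K_1\sub K_2\sub\cdots$, and let $z_{i,j}$ maximize $\chi_j$ on
$K_iU_j$. Then $\chi_j(z_{i,j})\to\infty$ as $i\to\infty$, and so
$(z_{i,j})_{(i,j)\in\N\times J'}$ is locally finite.
By Lemma~\ref{test}, $b$ admits $(\aleph_0\kappa,\mu|J'|)$-estimates.
By the first half and (\ref{count}), it admits
$(\kappa,\aleph_0\mu|J'|)$-estimates. Lemma~\ref{triangle} and (\ref{count})
now yield $(\aleph_0\kappa,\mu\,\theta(Y))$-estimates.

\emph{Preparations for} (c) \emph{and} (d).
Let $t=\infty$ and $X$ be non-discrete. Choose $v,w$ and a continuous linear
functional $\varphi$ with $\varphi(b(v,w))=1$. Then
$f*h=\varphi\circ((fv)*_b(hw))$. Hence scalar convolution
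$C^r_c(G)\times C^s_c(X)\to C^\infty_c(X)$ admits $(\kappa,\mu)$-estimates.

Let $|A|=\kappa$ and $|B|=\mu$. Consider $\sigma_n\in A$, $\tau_n\in B$ and
$z_n\in X$ for $n\in\N$, such that the pairs $(\sigma_n,\tau_n)$ are distinct
or $(z_n)$ is locally finite. Let $P_{\sigma,\tau}$ be the sum of the
$\|.\|_{n,\{z_n\}}$ over all $n$ with $(\sigma_n,\tau_n)=(\sigma,\tau)$.
In both cases this is a continuous seminorm on $C^\infty_c(X)$.
So there are continuous seminorms $P_\sigma$, $Q_\tau$ with
\begin{equation}\label{sequence}
\|f*h\|_{n,\{z_n\}}\leq P_{\sigma_n}(f)\,Q_{\tau_n}(h)
\qquad(n\in\N,\ f\in C^r_c(G),\ h\in C^s_c(X)).
\end{equation}

\emph{Condition} (c). Suppose that $\mu\,\theta(X)$ is infinite but $s<\infty$.
We can take $\sigma_n=\sigma$ constant, and choose the $\tau_n$ distinct or
$(z_n)$ locally finite. Fix a compact identity neighbourhood $K\sub G$.
On $C^r_K(G)$, the seminorm $P_\sigma$ is dominated by a multiple of some
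$\|.\|_k$. If $U_n$ is a compact neighbourhood of $z_n$, then $Q_{\tau_n}$ is
dominated on $C^s_{U_n}(X)$ by a multiple of $\|.\|_s$.
By (\ref{sequence}) and Lemma~\ref{lower}, $n\leq k+s$ for all~$n$,
which is absurd.

\emph{Condition} (d). Suppose that $W\neq\emptyset$ and that the conclusion of
(d) fails. Take $\tau_n=\tau$ constant. We can arrange that $z_n=g_nx_n$ with
$g_n\in G$ and all $x_n$ in one compact set $L\sub W$. Indeed, if $\kappa$ is
infinite, take distinct $\sigma_n$ and a constant sequence $(z_n)$ in~$W$.
Otherwise, take a locally finite sequence in a set $GL$ which is not
relatively compact.

Let $U$ be a compact neighbourhood of $L$, and $K_n$ one of~$g_n$.
On $C^s_U(X)$, the seminorm $Q_\tau$ is dominated by a multiple of some
$\|.\|_\ell$. On $C^r_{K_n}(G)$, the seminorm $P_{\sigma_n}$ is dominated by a
multiple of $\|.\|_{k_n}$ for some finite $k_n\leq r$.
If $r<\infty$, then Lemma~\ref{lower} gives $n\leq r+\ell$ for all~$n$.
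If $r=\infty$, then $x_n\in Z$, and it gives $n\leq\ell$ for all~$n$.
Both are impossible.
\end{proof}

\section{Proof of Theorem D: sufficiency}\label{secsuf}
We now assume (a)--(d) and one of (H1)--(H3). If $X$ is discrete, we replace
$t$ by~$0$, which does not change $C^t_c(X,F)$.

As in \cite[Section~8]{Gl1}, we cut both factors into pieces and distribute
the derivatives among them. Two new difficulties arise. Over $Z$, all
derivatives have to be borne by the second factor. Away from~$Y$, condition~(b)
only lets us use, up to constants, one seminorm on $E_1$ for all pieces
of the first factor.

Choose partitions of unity $(\phi_i)_{i\in\N}$ on $G$ and $(\psi_j)_{j\in J}$
on $X$, smooth in the smooth case, whose supports $K_i$ and $L_j$ are compact
and form locally finite families. We allow $\phi_i=0$, but assume
$\psi_j\neq0$. Let
\[
J_0:=\{j\in J\colon L_j\cap Y=\emptyset\},\qquad J_1:=J\setminus J_0 .
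\]
For $j\in J_0$, the set $\wb{GL_j}$ is compact and $G$-invariant.

\begin{la}\label{growth}
There are $a_i,d_{j,\ell}\geq1$ such that $D(K_i,L_j,\ell)\leq a_id_{j,\ell}$
for all $i\in\N$, $j\in J_0$ and finite $\ell\leq t$.
\end{la}
\begin{proof}
Assume (H2), and let $\Omega$ be a compact symmetric identity neighbourhood
generating~$G$. Choose $m_i\in\N$ with $K_i\sub\Omega^{m_i}$, and put
$y_{j,\ell}:=\log D(\Omega,\wb{GL_j},\ell)$. As $\wb{GL_j}$ is invariant, the
inequality defining $D$ can be iterated. We obtain
\[
D(K_i,L_j,\ell)\leq\exp(m_iy_{j,\ell})\leq\exp(m_i^2)\exp(y_{j,\ell}^2).
\]
Under (H1), either $G$ is compact and (H2) holds, or $Y=X$ and $J_0=\emptyset$.

Assume (H3). If $t=0$, then $D(K_i,L_j,\ell)=1$. Otherwise $\theta(X)<\bb$:
for infinite $\kappa$, this follows from (b) and
Proposition~\ref{explicit}\,(i). Thus $|J_0\times\N_0|<\bb$ by
Lemma~\ref{cover}, and Lemma~\ref{scalar} applies.
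\end{proof}

\begin{proof}[\bf Proof of sufficiency in Theorem D]
We have $\beta_b=\beta^0+\beta^1$, where
\[
\beta^e(\gamma,\eta):=\sum_{i\in\N}\,\sum_{j\in J_e}
(\phi_i\gamma)*_b(\psi_j\eta)
\]
has only finitely many non-zero terms. It suffices to treat $\beta^e$ for a
fixed $e\in\{0,1\}$ with $J_e\neq\emptyset$.
Let $|A|=\kappa$, $|B|=\mu$ and $P_{\sigma,\tau}\in P(C^t_c(X,F))$ for
$\sigma\in A$, $\tau\in B$. By Lemma~\ref{seminorms},
\begin{equation}\label{majorant}
P_{\sigma,\tau}\leq\sum_{m\in J}\|.\|_{n_{\sigma,\tau,m},\,p_{\sigma,\tau,m},\,L_m}
\end{equation}
with finite $n_{\sigma,\tau,m}\leq t$ and $p_{\sigma,\tau,m}\in P(F)$.

\emph{Step} 1: \emph{Index sets.}
Put $N:=B\times J_e$ and
\begin{align*}
R&:=A,&\rho(\sigma,i)&:=\sigma&&\mbox{if $e=0$,}\\
R&:=A\times\N,&\rho(\sigma,i)&:=(\sigma,i)&&\mbox{if $e=1$.}
\end{align*}
By (b) and Lemma~\ref{cover} (for $S=X$ and $S=Y$, respectively),
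$b$ admits $(|R|,|N|)$-estimates. In particular, $(|R|,|N|)$ is admissible.

For $\rho=\rho(\sigma,i)\in R$ and $\nu=(\tau,j)\in N$, define a compact set
containing $K_iL_j$ by
\[
S_{\rho,\nu}:=\wb{GL_j}\ \mbox{ if $e=0$},\qquad
S_{\rho,\nu}:=K_iL_j\ \mbox{ if $e=1$}.
\]
It meets only finitely many $L_m$, so we can set
\begin{align*}
n(\rho,\nu)&:=\max\{n_{\sigma,\tau,m}\colon L_m\cap S_{\rho,\nu}\neq\emptyset\},\\
n'(\rho,\nu)&:=\max\{n_{\sigma,\tau,m}\colon L_m\cap S_{\rho,\nu}\cap W\neq\emptyset\}.
\end{align*}
For $e=0$, none of these objects depends on~$i$, so all are well defined.

\emph{Step} 2: \emph{Distributing the derivatives.}
We claim that there are $k_\rho,\ell_\nu\in\N_0$ with $k_\rho\leq r$ and
$\ell_\nu\leq s$ such that, for all $\rho\in R$ and $\nu\in N$,
\begin{equation}\label{orders}
n(\rho,\nu)\leq k_\rho+\ell_\nu\leq t,\qquad\mbox{and}\qquad
n'(\rho,\nu)\leq\ell_\nu\ \mbox{ if $Z\neq\emptyset$.}
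\end{equation}

If $t<\infty$, take $\ell_\nu:=\min\{s,t\}$ and $k_\rho:=t-\min\{s,t\}$.
The restrictions on $t$ in \ref{setting} ensure that $k_\rho\leq r$,
and that $\ell_\nu=t$ if $Z\neq\emptyset$.

If $t=\infty$ and $s<\infty$, then $r=\infty$ and $Z=\emptyset$.
By (c), $\mu$ is finite and $X$ is compact, so $N$ is finite.
Take $\ell_\nu:=0$ and $k_\rho:=\max_\nu n(\rho,\nu)$.

Now let $t=s=\infty$. We show that $\ell'_\nu:=\sup_\rho n'(\rho,\nu)$ is
finite for each $\nu=(\tau,j)$. If $W=\emptyset$, it is zero.
Otherwise, $A$ is finite by~(d). Moreover, $S_{\rho,\nu}\cap W$ lies in a
compact set independent of~$\rho$. For $e=0$ this is $\wb{GL_j}$. For $e=1$,
invariance of $W$ gives $S_{\rho,\nu}\cap W\sub\wb{G(L_j\cap W)}$, which is
compact by~(d). Hence only finitely many pairs $(\sigma,m)$ contribute
to~$\ell'_\nu$.
If $r<\infty$, then $W=X$ and $n=n'$, and we take $k_\rho:=0$ and
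$\ell_\nu:=\ell'_\nu$.
If $r=\infty$, Lemma~\ref{scalar} provides $k_\rho,\ell''_\nu\in\N_0$ with
$n(\rho,\nu)\leq k_\rho+\ell''_\nu$, and we take
$\ell_\nu:=\max\{\ell'_\nu,\ell''_\nu\}$. This proves the claim.

\emph{Step} 3: \emph{Passing to mixed seminorms.}
Let $\rho=\rho(\sigma,i)$ and $\nu=(\tau,j)$. For functions supported in
$S_{\rho,\nu}$, we may replace $L_m$ in (\ref{majorant}) by
$L_m\cap S_{\rho,\nu}$, and only finitely many terms remain.
If $L_m\cap S_{\rho,\nu}$ meets $Z$, then $n_{\sigma,\tau,m}\leq\ell_\nu$ by
(\ref{orders}), since $Z\sub W$. For the other remaining terms,
$L_m\cap S_{\rho,\nu}$ is a compact subset of $X\setminus Z$ and
$n_{\sigma,\tau,m}\leq k_\rho+\ell_\nu$.
So one of the two inequalities of Lemma~\ref{mixed} applies to each term.
Consequently
\begin{equation}\label{local}
P_{\sigma,\tau}(\zeta)\leq\|\zeta\|^*_{k_\rho,\ell_\nu,q_{\rho,\nu}}
\qquad\mbox{for all $\zeta\in C^t_{S_{\rho,\nu}}(X,F)$,}
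\end{equation}
where $q_{\rho,\nu}\in P(F)$ is a multiple of the sum of the finitely many
$p_{\sigma,\tau,m}$ involved.

\emph{Step} 4: \emph{Separating the variables.}
There are $a_i,c_{\rho,\nu}\geq1$ such that
\[
D(K_i,L_j,\ell_\nu)\leq a_ic_{\rho,\nu}\qquad
\mbox{whenever $\rho=\rho(\sigma,i)$ and $\nu=(\tau,j)$.}
\]
For $e=0$, use Lemma~\ref{growth} and $c_{\rho,\nu}:=d_{j,\ell_\nu}$.
For $e=1$, the left-hand side is determined by $(\rho,\nu)$, and we can take
$a_i:=1$. By Step~1, there are $p_\rho\in P(E_1)$ and $q_\nu\in P(E_2)$ with
\[
c_{\rho,\nu}\,q_{\rho,\nu}(b(v,w))\leq p_\rho(v)\,q_\nu(w)
\qquad\mbox{for all $\rho\in R$, $\nu\in N$.}
\]
As $(\phi_i\gamma)*_b(\psi_j\eta)$ is supported in $K_iL_j\sub S_{\rho,\nu}$,
we can combine (\ref{local}) with Lemma~\ref{upper} to obtain
\[
P_{\sigma,\tau}\big((\phi_i\gamma)*_b(\psi_j\eta)\big)\leq
a_i\,\lambda_G(K_i)\,\|\phi_i\gamma\|_{k_\rho,p_\rho}\,
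\|\psi_j\eta\|_{\ell_\nu,q_\nu}.
\]
Summation over $i\in\N$ and $j\in J_e$ gives
$P_{\sigma,\tau}(\beta^e(\gamma,\eta))\leq P_\sigma(\gamma)Q_\tau(\eta)$, where
\begin{align*}
P_\sigma(\gamma)&:=\sum_{i\in\N}a_i\,\lambda_G(K_i)\,
\|\phi_i\gamma\|_{k_{\rho(\sigma,i)},\,p_{\rho(\sigma,i)}},\\
Q_\tau(\eta)&:=\sum_{j\in J_e}\|\psi_j\eta\|_{\ell_{(\tau,j)},\,q_{(\tau,j)}}.
\end{align*}
On each step of $C^r_c(G,E_1)$ and $C^s_c(X,E_2)$, respectively, these are
finite sums of continuous seminorms. Hence $P_\sigma$ and $Q_\tau$ are
continuous.
\end{proof}

\section{Proofs of Corollaries E and F}\label{seccor}
\begin{proof}[\bf Proof of Corollary E]
The action is proper and $Z=\emptyset$. By Proposition~\ref{explicit}\,(i),
condition (i) forces $\theta(G)\leq\aleph_0$, i.e., it implies~(a).
Assume~(a). If $G$ is compact, then $\theta(G)=1$ and $Y=\emptyset$;
if not, then $\theta(G)=\aleph_0$ and $Y=G$. In both cases (b) is equivalent
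to~(i). Condition (c) is the part of (ii) concerning~$s$.
Since $W=\emptyset$ for $r=\infty$ and $W=G$ otherwise, (d) is the part
concerning~$r$.
\end{proof}

\begin{proof}[\bf Proof of Corollary F]
Let $r=s=t=\infty$, let $b$ be the multiplication of~$\R$, and
$\kappa=\mu\in\{1,\aleph_0\}$. Then (H3), (a) and (c) hold, and so does (b),
by Proposition~\ref{explicit}\,(i). Orbits outside $Z$ are open.
Orbits in $Z$ are null sets by Sard's theorem, as $G$ is second countable.
Thus $W=Z$ is the union of the non-open orbits (which is empty for
discrete~$X$), and (d) reduces to the stated conditions.
\end{proof}

\section{Examples and counterexamples}\label{secex}
All functions are now scalar-valued, and $r=s=t=\infty$ unless we say otherwise.

\begin{example}
Let $\R$ act on $\R^2$ by translation in the first coordinate. Then $Z=\R^2$
and the orbits are unbounded. By Corollary~F, the partial convolution
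\[
C^\infty_c(\R)\times C^\infty_c(\R^2)\to C^\infty_c(\R^2),\qquad
(f*h)(x_1,x_2)=\int_\R f(y)h(x_1-y,x_2)\,dy
\]
is discontinuous, although the three conditions in (A) are met.
By Theorem~D, it admits product estimates as a map to $C^t_c(\R^2)$
for each finite~$t$.
\end{example}

\begin{example}
For the natural action of $G=\mathrm{GL}_n(\R)$ on $\R^n$, we have $Z=\{0\}$.
Hence $C^\infty_c(\R^n)$ is a topological $C^\infty_c(G)$-module whose
multiplication does not admit product estimates. So the equivalence of the two
properties for non-compact groups, stated in (C), does not carry over
to actions.
\end{example}

\begin{example}
Let $\R$ act by translation on the first factor of $X=\R\times\Lambda$, where
$\Lambda$ is infinite and discrete. Then $Z=\emptyset$, $Y=X$ and
$\theta(X)=|\Lambda|$. By Theorem~D and Proposition~\ref{explicit}\,(i),
$C^\infty_c(X)$ is a topological $C^\infty_c(\R)$-module if and only if
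$|\Lambda|<\bb$. For $|\Lambda|=\aleph_1$, this fails under the continuum
hypothesis and holds under Martin's axiom with $2^{\aleph_0}>\aleph_1$.
Similarly, Corollary~E shows that convolution on $C^\infty_c(\R^n)$ admits
$(\kappa,\mu)$-estimates, for $\kappa,\mu\geq1$, exactly if
$\min\{\kappa,\mu\}\leq\aleph_0$ and $\max\{\kappa,\mu\}<\bb$.
\end{example}

\begin{example}\label{sharp}
Without (H1)--(H3), both implications of Theorem~D can fail for $\kappa=\mu=1$.
If a group which is not $\sigma$-compact acts on a point, then $\beta_b$ is
continuous although (a) is violated.

For the other implication, let $\Lambda\sub\N^\N$ be an unbounded set of
cardinality~$\bb$, with the discrete topology. Let
$X:=\mathbb S^1\times\Lambda$, and fix $o\in\mathbb S^1$.
Let $G$ be the discrete free group on generators $g_1,g_2,\ldots$, with counting
measure. For $c\in\Lambda$, let $g_i^{-1}$ act on $\mathbb S^1\times\{c\}$ by a
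diffeomorphism which fixes $(o,c)$ and has derivative $c(i)$ there.
Then $G$ is $\sigma$-compact, $\theta(X)=\bb$ and $Y=\emptyset$, and
(a)--(d) hold.

Consider the continuous seminorm $P(\zeta):=\sum_{c\in\Lambda}|\zeta'(o,c)|$.
Choose $h_c\in C^\infty_c(X)$ with $h_c'(o,c)=1$, and let $\delta_i$ be the
indicator function of $\{g_i\}$. If convolution were continuous, there would be
seminorms $p,q$ with
\[
c(i)\leq P(\delta_i*h_c)\leq p(\delta_i)\,q(h_c)
\qquad\mbox{for all $i\in\N$, $c\in\Lambda$.}
\]
Then $c(i)\leq i\,p(\delta_i)$ for all $i\geq q(h_c)$, contradicting the
unboundedness of~$\Lambda$. Thus the inequality $\theta(X)<\bb$ in (H3) cannot
be weakened to $\theta(X)\leq\bb$.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{BaG} L. Birth and H. Gl\"ockner, \emph{Continuity of convolution of
test functions on Lie groups}, Canad. J. Math. {\bf 66} (2014), 102--140;
arXiv:1112.4729.
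\bibitem{Bis} T.\,M. Bisgaard, \emph{The topology of finitely open sets is not
a vector space topology}, Arch. Math. {\bf 60} (1993), 546--552.
\bibitem{Bla} A. Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.
\bibitem{BrT} A.\,D. Brooke-Taylor, \emph{Products of CW complexes},
arXiv:1710.05296.
\bibitem{Eng} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.
\bibitem{Gl1} H. Gl\"ockner, \emph{Upper bounds for continuous seminorms and
special properties of bilinear maps}, Topology Appl. {\bf 159} (2012),
2990--3001; arXiv:1112.1824.
\bibitem{Gl2} H. Gl\"ockner, \emph{Continuity of bilinear maps on direct sums
of topological vector spaces}, J. Funct. Anal. {\bf 262} (2012), 2013--2030;
arXiv:1108.0169.
\bibitem{Gl3} H. Gl\"ockner, \emph{Continuity of LF-algebra representations
associated to representations of Lie groups}, Kyoto J. Math. {\bf 53} (2013),
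567--595; arXiv:1203.3418.
\bibitem{Gru} G. Gruenhage, \emph{$k$-spaces and products of closed images of
metric spaces}, Proc. Amer. Math. Soc. {\bf 80} (1980), 478--482.
\bibitem{Hir} T. Hirai, H. Shimomura, N. Tatsuuma and E. Hirai,
\emph{Inductive limits of topologies, their direct products, and problems
related to algebraic structures}, J. Math. Kyoto Univ. {\bf 41} (2001),
475--505.
\bibitem{Lar} J. Larcher, \emph{Multiplications and convolutions in
L.~Schwartz' spaces of test functions and distributions and their continuity},
arXiv:1209.4174.
\end{thebibliography}
\end{document}
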